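\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\operatorname{spec}}

\title{Chaotic dynamics and integrable spectra for spin--oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the semiclassical spectrum does not distinguish integrable from chaotic motion. We couple a harmonic oscillator and two spins by a smooth, arbitrarily small interaction. The classical flow becomes a Kolmogorov flow on almost every energy surface in a prescribed range. For every value of Planck's constant, the quantum Hamiltonian remains unitarily equivalent to the uncoupled one. Thus integrability, ergodicity, mixing and positivity of the Kolmogorov--Sinai entropy all fail to be semiclassical spectral invariants. The first part of the paper constructs the classical system and studies its ergodic theory. The second part quantizes it and computes the spectrum.
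\end{abstract}

\section{Introduction}

A spin--oscillator with two spins is a Hamiltonian system with three degrees of freedom on $M=\R^2\times S^2\times S^2$. In the absence of coupling, the motion is a uniform rotation and the quantum energy levels are explicit. Our aim is to find a coupling which makes the motion chaotic and moves none of the energy levels.

Let $(u,v)$ be coordinates on $\R^2$, let $N=(u^2+v^2)/2$, and let $I$ be the height function of the first unit sphere. The uncoupled Hamiltonian is
\[
H_0=N+\alpha I,\qquad \alpha>0 .
\]
It is a component of a toric momentum map, and it leaves the second spin at rest. As in Pelayo--V\~u Ng\d oc \cite{PV}, we take $\hbar=2/(n+1)$ with $n\ge1$, and quantize each sphere by a Hilbert space $\mathcal H$ of dimension $n+1$. The operator $\hat H_0=\hat N+\alpha\hat I$ on $\mathrm L^2(\R)\otimes\mathcal H\otimes\mathcal H$ has the eigenvalues
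\begin{equation}\label{levels}
\hbar\big(j+\tfrac12\big)+\alpha\hbar\big(l-\tfrac n2\big),\qquad j\ge0,\quad 0\le l\le n,
\end{equation}
each repeated $n+1$ times.

Let $Q$ denote Weyl quantization on $\R^2$ tensored with Berezin--Toeplitz quantization on the spheres. A family $\hat H$ is a \emph{semiclassical perturbation} of $\hat H_0$ if there are smooth functions $P_j$, independent of $\hbar$ and supported in one compact subset of $M$, such that for every $\nu$
\[
\Big\|\hat H-\hat H_0-\sum_{j<\nu}\hbar^jQ(P_j)\Big\|=\OO(\hbar^\nu).
\]
Its principal symbol is $H=H_0+P_0$.

We assume that $\alpha$ is irrational and that the denominators $q_k$ of its convergents satisfy
\begin{equation}\label{arith}
\frac{\log q_{k+1}}{\log q_k}\to\infty,\qquad \log q_{k+1}=\OO\big((\log q_k)^2\big).
\end{equation}
Such numbers are dense, since any finite continued fraction can be continued with $q_{k+1}\asymp q_k^k$.

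A measure preserving flow is \emph{Kolmogorov} if every non-trivial factor of its time-one map has positive entropy. Such a flow is ergodic and mixing of all orders.

\begin{theorem}\label{main}
Let $\alpha$ satisfy \eqref{arith} and let $\alpha<E_1<E_2$. There is a self-adjoint semiclassical perturbation $\hat H$ of $\hat H_0$, with principal symbol $H$ as close as we wish to $H_0$ in the $\mathrm C^\infty$ topology, such that:
\begin{enumerate}
\item[(i)] for every $\hbar$, the operators $\hat H$ and $\hat H_0$ have exactly the same eigenvalues, with the same multiplicities;
\item[(ii)] for almost every $E\in[E_1,E_2]$, the Hamiltonian flow on the whole energy surface $H^{-1}(E)$ is Kolmogorov for the Liouville measure.
\end{enumerate}
\end{theorem}

\subsection*{Inverse spectral theory}

Pelayo and V\~u Ng\d oc \cite{PV} asked how much of a classical system can be read from its semiclassical spectrum, and conjectured that a semitoric system is determined by its joint spectrum. This was proved for toric systems by Charles, Pelayo and V\~u Ng\d oc \cite{CPV}, and for simple semitoric systems by Le Floch and V\~u Ng\d oc \cite{LV}, following \cite{LPV}. These theorems assume that the unknown system is integrable. The prior question is whether the energy levels reveal that the motion is regular at all.

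There are good reasons to expect that they do. The spectrum of an elliptic operator detects periodicity of its flow (Duistermaat--Guillemin \cite{DG}). The conjectures of Berry--Tabor \cite{BT} and Bohigas--Giannoni--Schmit \cite{BGS} assign different level statistics to integrable and to Kolmogorov systems.

The closest earlier negative result is due to Schueth \cite{Sc}. She found isospectral two-step nilmanifolds of which only one has a completely integrable geodesic flow. Both flows have zero entropy \cite{Bu}. Arithmetic chaotic systems are known to have exceptional statistics \cite{Ke,LS}. The examples of Crehan \cite{Cr} and Cohen--Goon \cite{CG} prescribe or perturb individual levels, and are not given by a semiclassical symbol expansion. To our knowledge, Theorem \ref{main} gives the first isospectral pair in which one system is toric and the other has positive entropy.

By the three distance theorem, the gaps between the distinct numbers \eqref{levels} above $\alpha$ take at most three values. So a smooth quantized Kolmogorov system can be very far from random matrix statistics. The example is not generic, and does not contradict the conjecture of \cite{BGS} for generic systems. The proof uses that $H_0$ does not involve the second spin. We claim nothing about Laplacians, two degrees of freedom, or integrable Hamiltonians with non-degenerate frequency map.

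\subsection*{Dynamics of coupled spin--oscillators}

The return map on an energy surface will be a limit of conjugates $B_kRB_k^{-1}$ of a rotation $R$ of $S^2\times S^2$ (Section 2). The first spin acts as a clock. At certain times the second spin receives tiny random kicks, and later it receives the opposite kicks in reverse order. This echo keeps the map conjugate to $R$. The kicks of each level spoil the echo of the preceding level, so that exponential stretching lasts for longer and longer times. A dependence on the energy produces time delays, which give the Kolmogorov property (Section 3).

Approximation by conjugation is due to Anosov and Katok \cite{AK}, and Katok \cite{Ka} applied it to degenerate integrable Hamiltonians. We use quarter turns as in Fayad--Saprykina \cite{FS}. Wang, Yu and Zhou \cite{WYZ} recently obtained mixing maps of zero entropy from a fixed irrational rotation. Their conjugacies, like ours, are long random products that cancel from one floor of a tower to the next. Our multiscale growth of derivatives is a nonlinear relative of the cocycle constructions of Young \cite{Yo} and Wang--You \cite{WY}. Very small noise was used to prevent cancellation of derivatives by Blumenthal--Xue--Young \cite{BXY}, and time changes were used to produce Kolmogorov flows by Ornstein--Smorodinsky \cite{OS}.

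\subsection*{Spectral theory for quantum coupled spin--oscillators}

The classical construction does not by itself give isospectrality. We must quantize $B_k$ when $q_k$ is as large as a power of $1/\hbar$, and the derivative of $B_k$ is exponentially large in $q_k$. This is far beyond the range of Egorov's theorem. The solution, in Section 4, is to use semiclassical calculus only where all bounds are polynomial. On the second spin, the long chaotic words are treated as arbitrary unitary matrices, and they cancel exactly. Section 5 passes from periodically driven spins to an autonomous operator and proves Theorem \ref{main}.

\section{Conjugation theory for driven spins}

This section is classical. Its goal is to construct a family of Hamiltonian diffeomorphisms $f=f_E$ of $X=S^2\times S^2$, depending on the energy $E$ and on random choices.

\subsection{Set up --- Letters, words and cut-offs}

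Points of $X$ are written $m=(y,x)$. We call the first sphere the \emph{base} and the second the \emph{fiber}. The base has coordinates $(\theta,I)\in\R/\Z\times(-1,1)$, and $z$ is the height on the fiber. Integrals over $S^2$ and $X$ use normalized measures. The rotation $R_s\colon\theta\mapsto\theta+s$, of the base or of $X$, is the time $2\pi s$ map of $I$. We put $R=R_\alpha$. Products of maps are compositions, and $\phi_K^s$ is the flow of $K$.

The construction has levels $k\ge k_0$, with $k_0$ large. Constants never depend on $k$, $k_0$, $E$ or the random choices.

\begin{definition}
Let $\Lambda=\Lambda_k\ge2$. A family of functions or maps is \emph{$\Lambda$-tame} if, for each $r$, its $\mathrm C^r$ norm is at most $\Lambda^{C_r}$. Derivatives in $E$ and in time are included.
\end{definition}

By \eqref{arith}, a $q_k$-tame function divided by $q_{k+1}$ is $\OO(q_k^{-\infty})$ in every $\mathrm C^r$ norm.

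A \emph{letter} $e(\chi,G)$ is the time-one map of a Hamiltonian $\chi(y)G(x)$:
\[
e(\chi,G)(y,x)=\big(\phi_\chi^{G(x)}(y),\ \phi_G^{\chi(y)}(x)\big).
\]
We call $\chi$ its \emph{cut-off}. If $G=1$ it is a \emph{base letter}. A \emph{word} is a finite product of letters, with its factorization remembered.

\begin{definition}
Let $\Omega$ be a rectangle in the base. Apply the letters of a word successively to $\Omega\times S^2$. The word is \emph{flat over $\Omega$} if each letter is a base letter, or has cut-off identically $0$ or identically $1$ on the current image of $\Omega$.

On $\Omega\times S^2$ the word then equals $h\times F$. The \emph{base word} $h$ collects the base letters whose cut-off does not vanish identically on the current image. The \emph{fiber word} $F$ collects the maps $\phi^1_G$ of the other letters with cut-off $1$.
\end{definition}

\begin{lemma}\label{cutoff}
Let $\Omega$ be a closed rectangle whose sides, and whose distance to $I=\pm1$, are at least $1/\Lambda$. Identify it affinely with $[-1,1]^2$, with sup norm $|\cdot|$. Let $1/\Lambda\le d\le1/4$. There are $\Lambda$-tame functions $\chi_1,\chi_2$ supported in $\Omega$, with $\Lambda$-tame flows for times in $[-\Lambda,\Lambda]$, such that $\chi_1=1$ on $\{|\cdot|\le1-d\}$ and $\phi^1_{\chi_2}$ is a quarter turn on $\{d\le|\cdot|\le1-d\}$.
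\end{lemma}

\begin{proof}
Let $\varrho=(\xi_1^{2l}+\xi_2^{2l})^{1/l}$ with $l=\lceil1/d\rceil$. Then $\varrho\ge|\xi|^2$, and $\varrho\le1-d$ when $|\xi|\le1-d$. In polar coordinates $\varrho=r^2\mu(\vartheta)$, where $\frac12\le\mu\le1$ and $\mu^{(j)}=\OO(l^j)$. In the coordinates $(\varrho,\int d\vartheta/2\mu)$, the flow of a function of $\varrho$ is a shear. It is therefore tame if the function is tame, constant for $\varrho\le d^2/2$, and zero for $\varrho\ge1-d/2$.

Take $\chi_1$ of this form, equal to $1$ for $\varrho\le1-d$. The flow of $\varrho$ is periodic, and by symmetry a quarter of its period gives a quarter turn. Take $\chi_2$ of the same form, with $d\chi_2/d\varrho$ equal to this quarter period on $[d^2,1-d]$.
\end{proof}

\subsection{Construction of the conjugacies}

We divide the construction into four stages. In the first three, $E\in[E_1,E_2]$.

\subsection*{Stage 1 --- Towers}

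Let $\eta_k$ be $q_k\alpha$ minus the nearest integer, and let $\delta_k=2^{-k}$. At level $k$ we have a strip $Z_k=J_k\times(-1,1)$, where $J_k$ is an open interval of length $|\eta_{k-1}|$. By the theory of continued fractions, the \emph{floors} $R^sZ_k$, $0\le s<q_k$, are disjoint, and their total area is at least $1-q_{k-1}/q_k$. Let $\xi_k\in(-1,1)$ be the affine coordinate on $J_k$, oriented so that $R_{\eta_k}$ increases it.

We assume that a word $B_k$ is given, with the following properties.
\begin{enumerate}
\item[(a)] All cut-offs of $B_k$ vanish on $Z_k$.
\item[(b)] For some $0<\tau_k<q_k$, the word $B_k$ is flat over
\[
D_k=R^{\tau_k}\{|\xi_k|\le1-\delta_k,\ |I|\le1-8\delta_k\},
\]
and its base word there has at most one letter. We call its fiber word $\Phi_k$.
\end{enumerate}
We start with any $J_{k_0}$, the empty word, and $\tau_{k_0}=1$. We set $f_k=B_kRB_k^{-1}$. The next word will be $B_{k+1}=B_k\,a\,b$.

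Write $q=q_k$, $\delta=\delta_k$, $\xi=\xi_k$, $T=R^q=R_{\eta_k}$ and $q_{k+1}=Pq+q_{k-1}$. The integer $P$ exceeds any fixed power of $q$ when $k$ is large. Place $Z_{k+1}$ inside $Z_k$, at the end $\xi=-1$. Then $Z_k$ contains the $P$ adjacent strips $T^jZ_{k+1}$, $0\le j<P$, and what remains is narrower than one strip. Put
\[
L=\Big\lfloor\frac{(1-11\delta)P}{2q}\Big\rfloor,\qquad L'=\lfloor(1-\delta)L\rfloor,\qquad
j_i=\lceil5\delta P\rceil+(i-1)L\quad(1\le i\le q+1).
\]
Note that $j_{q+1}<P/2$. For $i\le q$, we say that $j$ has \emph{type $i$} if $j$ or $P-j$ lies in $[j_i,j_i+L']$. On such a strip, $|\xi|\le1-8\delta$. Finally let
\[
\CC=Z_{k+1}\cap\{|I|\le1-3\delta\},\qquad
\CC^\flat=\{|\xi_{k+1}|\le1-\delta/2,\ |I|\le1-4\delta\}.
\]

\subsection*{Stage 2 --- Slow moves}

Let $|\cdot|=\max(|\xi|,|I|)$ on $Z_k$. Lemma \ref{cutoff} gives a $q$-tame base letter $c$, supported in $\{|\cdot|\le1-\delta/2\}$, which is a quarter turn on $\{\delta\le|\cdot|\le1-\delta\}$. It preserves the central square $\{|\cdot|<\delta\}$. Hence
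\begin{equation}\label{turn}
c\{|\xi|\le1-8\delta,\ |I|\le1-\delta\}=R^{-\tau_k}D_k .
\end{equation}

For $1\le i\le q$, let $\Omega_i$ be the closed rectangle formed by the strips $j_i\le j\le P-j_i$, cut at $|I|\le1-\delta-i\delta/q$. Apply Lemma \ref{cutoff} with $d=\delta/(10q)$ to the dilate of $\Omega_i$ by $(1-d)^{-1}$. We get a $q$-tame cut-off $\zeta_i$ equal to $1$ on $\Omega_i$. The support of $\zeta_{i+1}$ lies in the interior of $\Omega_i$. It extends fewer than $\delta L/2$ strips beyond $\Omega_{i+1}$, so it misses the strips of type $i$.

Let $w$ be the time-one map of $kEz^2$ on the fiber. Choose independent Haar distributed rotations $\rho_i,\rho_i'\in\mathrm{SO}(3)$, written as time-one maps of linear functions of norm at most $\pi$. Put
\[
\gamma_i=\rho_i\,w\,\rho_i',\qquad \Gamma_i=\gamma_i\cdots\gamma_1 .
\]
Let $\tilde\gamma_i$ be the corresponding word of three letters with cut-off $\zeta_i$. It is $q$-tame. Define
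\[
a_0=c\,\tilde\gamma_q\cdots\tilde\gamma_1,\qquad a=\prod_{0\le l<q}R^la_0R^{-l},\qquad
\bar c=\prod_{0\le l<q}R^lcR^{-l}.
\]
If $j$ has type $i$ and $0\le l<q$, then $a$ is flat over $R^{jq+l}\CC$ and equals $\bar c\times\Gamma_i$ there.

Both $a_0$ and $Ta_0T^{-1}$ are supported in $Z_k\times S^2$, and maps supported over different floors commute. Thus $aRa^{-1}R^{-1}=\Delta_k:=a_0Ta_0^{-1}T^{-1}$. By (a), this map commutes with $B_k$, so
\begin{equation}\label{first}
(B_ka)R(B_ka)^{-1}=\Delta_kf_k .
\end{equation}
With $T^s=R_{s\eta_k}$, the path $T^{1-s}a_0T^sa_0^{-1}T^{-1}$ joins the identity to $\Delta_k$. Its Hamiltonian is
\begin{equation}\label{gen1}
2\pi\eta_k\,(I\circ a_0^{-1}-I)\circ T^{s-1}.
\end{equation}
The function $d_i=I\circ\tilde\gamma_i^{-1}-I$ vanishes over $\Omega_i$, so it is invariant under $\tilde\gamma_{i'}$ for $i'>i$. Therefore
\begin{equation}\label{sumrule}
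I\circ a_0^{-1}=\Big(I+\sum_id_i\Big)\circ c^{-1}.
\end{equation}
This function is $q$-tame, although $a_0$ need not be. Since $|\eta_k|<1/q_{k+1}$, the Hamiltonian \eqref{gen1} is $\OO(q_k^{-\infty})$.

\subsection*{Stage 3 --- Kicks and echoes}

For $i\le q$ and $j_i\le j<j_i+L'$, define two \emph{kick times} $p$ of type $i$, with \emph{echo times} $p^*$:
\[
p=jq,\quad p^*=(P-j)q\qquad\text{and}\qquad p=jq+\tau_k,\quad p^*=(P-j-1)q+\tau_k .
\]
The map $p\mapsto p^*$ reverses order. With $\tau_{k+1}:=j_{q+1}q$ we have $0<p<\tau_{k+1}<p^*<q_{k+1}$.

By (a), (b) and \eqref{turn}, the word $B_ka$ is flat over $R^p\CC$ and over $R^{p^*}\CC$, \emph{with the same fiber word} $F_p$. This word is $\Gamma_i$ in the first case and $\Phi_k\Gamma_i$ in the second. The base words $h_p,h_{p^*}$ have at most two letters.

Choose independent linear functions $G_p$ on $\R^3\supset S^2$, uniformly distributed in the ball of radius $1/q_{k+2}$. The rotation $r_p=\phi^1_{G_p}$ has density at most $Cq_{k+2}^3$ with respect to Haar measure. All random choices, at all levels, are independent.

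Let $\chi$ be $q_{k+1}$-tame, supported in $\CC$ and equal to $1$ on $\CC^\flat$. Put $e_p=e(\chi,G_p\circ F_p)$. Let $b_s$ be the product of the $e_p$ with $p\le s<p^*$, larger $p$ standing on the left, and set
\[
b=\prod_{0<s<q_{k+1}}R^sb_sR^{-s}.
\]
The quotient $b_sb_{s-1}^{-1}$ is $e_p$ if $s=p$, is $e_p^{-1}$ if $s=p^*$, and is trivial otherwise. Hence
\begin{equation}\label{telescope}
bRb^{-1}R^{-1}=\prod_p\,(R^pe_pR^{-p})(R^{p^*}e_p^{-1}R^{-p^*}).
\end{equation}
Conjugation by $B_ka$ removes $F_p$ from both factors. With \eqref{first} we obtain
\begin{equation}\label{second}
f_{k+1}=\Delta_k'\Delta_kf_k,\qquad
\Delta_k'=\prod_p e(\chi\circ R^{-p}h_p^{-1},G_p)\ e(\chi\circ R^{-p^*}h_{p^*}^{-1},-G_p).
\end{equation}
Running these letters one after another gives an isotopy whose Hamiltonian is $1/q_{k+2}$ times a $q_{k+1}$-tame function. This is $\OO(q_{k+1}^{-\infty})$.

Call $s=jq+l$, $0\le l<q$, a \emph{good floor of type $i$} if $j$ has type $i$. The sets $R^s\CC^\flat$ with $s$ good have total area $1-\OO(\delta)$. Over each of them,
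\begin{equation}\label{theta}
ab=\bar c\times\Theta_s,\qquad \Theta_s=\Gamma_i\prod_{p\le s<p^*}F_p^{-1}r_pF_p .
\end{equation}
As $s$ increases to $\tau_{k+1}$, the map $\Theta_s$ is multiplied on the left by $r_p$ or by $\Phi_k^{-1}r_p\Phi_k$ at each kick time, and by $\gamma_{i+1}$ when the type changes from $i$ to $i+1$. After $\tau_{k+1}$ these steps are undone in reverse order.

The cut-offs of $B_k$, $a$ and $b$ vanish on $Z_{k+1}$, so (a) holds at level $k+1$. Over $D_{k+1}=R^{\tau_{k+1}}\CC^\flat\subset\Omega_q$, the word $B_{k+1}$ is flat, with base word $c$ and fiber word
\begin{equation}\label{Phi}
\Phi_{k+1}=\Xi_q\gamma_q\cdots\Xi_1\gamma_1,\qquad
\Xi_i=\prod_{j_i\le j<j_i+L'}\Phi_k^{-1}\,r_{jq+\tau_k}\,\Phi_k\,r_{jq},
\end{equation}
larger $j$ standing on the left. Thus (b) holds too. Note that $B_k$ has at most $q_k^3$ letters, all with $q_k$-tame cut-offs.

\subsection*{Stage 4 --- The limit}

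Fix $\epsilon>0$ with $E_1>\alpha+5\epsilon$, and let $\mathcal I=[E_1-\epsilon,E_2+\epsilon]$. Choose $q_k$-tame functions $\sigma_k,\sigma_k'\colon\R\to[0,1]$, supported in $\mathcal I$ and equal to $1$ on $[E_1,E_2]$. We require each function in the list $\sigma_{k_0},\sigma_{k_0}',\sigma_{k_0+1},\dots$ to be $1$ on the support of the next.

For general $E$, multiply the Hamiltonians of the letters of $a$ by $\sigma_k(E)$, and the $G_p$ by $\sigma_k'(E)$. Formulas \eqref{first}--\eqref{sumrule} only used supports, so they remain true. So does \eqref{second}, because $b=\id$ unless all earlier factors $\sigma$ equal $1$.

Now run the isotopies of $\Delta_{k_0},\Delta_{k_0}',\Delta_{k_0+1},\dots$ in this order. Use consecutive subintervals of $(0,2\pi)$, of length $2^{-k}$ at level $k$, and reparametrize each isotopy to be stationary near its ends. Let $K_E(t)$ be the resulting Hamiltonian, and put
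\begin{equation}\label{V}
V_E(t)=K_E(t)\circ R_{(1-t/2\pi)\alpha}.
\end{equation}

\begin{prop}\label{classical}
The function $V$ is smooth on $\R\times\R/2\pi\Z\times X$, vanishes for $E\notin\mathcal I$, and tends to $0$ in $\mathrm C^\infty$ as $k_0\to\infty$. The time $2\pi$ map of $\alpha I+V_E(t)$ is $f=\lim f_k$, the limit being in $\mathrm C^\infty$. For $E\in[E_1,E_2]$, the isotopies of levels $\ge k$ are supported in a set of measure $\OO(1/q_k)$ that does not depend on $E$.
\end{prop}

\begin{proof}
Level $k$ contributes $\OO(q_k^{-\infty})$ to each $\mathrm C^r$ norm. If $u_t$ is the isotopy of $K_E$, then $R_{(t/2\pi-1)\alpha}u_tR$ is the isotopy of $\alpha I+V_E$. It ends at $\lim f_k$ by \eqref{second}. The isotopy of $\Delta_k$ is supported over $Z_k$. That of $\Delta_k'$ is supported over at most $2P$ sets, each of area at most $1/q_{k+1}$.
\end{proof}

\section{Ergodic theory for driven spins}

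Throughout this section $E\in(E_1,E_2)$ is fixed. Consider a family of Hamiltonian isotopies $u_E^t$ of $X$ or $S^2$, with Hamiltonians $K_E(t)$ and end point $u$. Its \emph{delay} is
\[
A_u=\int(\partial_EK_E(t))\circ u_E^t\,dt .
\]
By variation of constants, the Hamiltonian vector field of $A_u$ is $(Du)^{-1}\partial_Eu$. So, up to additive constants, $A_u$ depends only on the family of end points, and $A_{uu'}=A_u\circ u'+A_{u'}$. We normalize $A_f$ by using $\alpha I+V_E$, and $A_{f_k}$ by using its truncation. These functions are uniformly small. The goal of the section is the following result.

\begin{theorem}\label{Kflow}
Almost surely, the special flow over $f$ with roof $2\pi-A_f$ is Kolmogorov.
\end{theorem}

We use two facts about a smooth diffeomorphism of a closed manifold that preserves a smooth volume. Zero Lyapunov exponents are allowed in both.
\begin{enumerate}
\item[(P1)] (Ledrappier--Young \cite[Theorem B]{LY}.) Modulo null sets, the Pinsker algebra, which is the largest factor of zero entropy, equals the algebra of measurable unions of stable manifolds. The same holds for unstable manifolds.
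\item[(P2)] (Pesin \cite{Pe}; see \cite[Chapter 8]{BP}.) There are compact sets, called Pesin sets, of measure arbitrarily close to $1$, on which local stable and unstable manifolds have uniform size and vary continuously in the $\mathrm C^1$ topology. Near a point of such a set, the holonomy along its local stable manifolds between transversals $\mathrm C^1$-close to a fixed one is absolutely continuous, with uniformly bounded Jacobian. A null set meets the local stable and unstable manifolds of almost every point in null sets.
\end{enumerate}

\subsection*{Stage 1 --- A positive Lyapunov exponent}

For an area preserving diffeomorphism $\Phi$ of $S^2$, let $\LL(\Phi)=\int\log\|D\Phi\|$. This quantity is non-negative and subadditive, and $\LL(\Phi^{-1})=\LL(\Phi)$.

\begin{lemma}\label{loss}
Let $r$ be a random rotation with density at most $D$ with respect to Haar measure. The non-negative variable $\LL(\Phi)+\LL(\Psi)-\LL(\Phi r\Psi)$ has expectation at most $C+2\log D$.
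\end{lemma}

\begin{proof}
Fix $x$. Take the most expanded direction of $D\Psi(x)$ and push it forward by $r\Psi$. Let $\vartheta$ be its angle with the most expanded direction of $D\Phi(r\Psi x)$. Then
\[
\|D(\Phi r\Psi)(x)\|\ge\|D\Phi(r\Psi x)\|\,\|D\Psi(x)\|\,|\cos\vartheta| .
\]
Under Haar measure $\vartheta$ is uniform. By Jensen's inequality,
\[
\EE(-\log|\cos\vartheta|)\le2\log\EE|\cos\vartheta|^{-1/2}\le C+2\log D .
\]
Now integrate in $x$.
\end{proof}

\begin{prop}\label{exponent}
Almost surely, the top Lyapunov exponent of $f$ has positive integral.
\end{prop}

\begin{proof}
\emph{Step 1: the numbers $\ell_k=\LL(\Phi_k)/q_k$ stay away from zero.}
The word \eqref{Phi} contains $2qL'$ copies of $\Phi_k^{\pm1}$ and $q$ copies of $w$, separated by independent rotations. Apply Lemma \ref{loss} repeatedly. The non-negative variable
\[
2qL'\LL(\Phi_k)+q\LL(w)-\LL(\Phi_{k+1})
\]
then has expectation $\OO(qL'\log q_{k+2})$. Also $2q^2L'=(1-\OO(\delta))q_{k+1}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $k$,
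\begin{equation}\label{rec}
\ell_{k+1}\ge(1-C\delta_k)\ell_k-k^2q_k^{-1}\log q_{k+2}.
\end{equation}

Next condition on the $\Xi_i$ and use only the Haar rotations. The positive part of $q\LL(w)-\LL(\Phi_{k+1})$ has expectation $\OO(q)$. The map $w$ turns the circle of height $z$ by the angle $2kEz$, so $\LL(w)\to\infty$. Hence $\ell_{k+1}\ge q_k/q_{k+1}$ with probability tending to $1$, and almost surely this happens infinitely often. By \eqref{arith},
\[
\sum_{j>k}j^2q_j^{-1}\log q_{j+2}=\OO\big(k^2(\log q_k)^8/q_{k+1}\big)=o(q_k/q_{k+1}).
\]
Together with \eqref{rec}, this gives $\ell:=\liminf\ell_k>0$.

\emph{Step 2: passage to the limit.}
Fix $s\ge1$. For $m=(y,x)$ with $y\in R^{-\tau_k}D_k$, the fiber component of $f_k^{\tau_k}(m)$ is $\Phi_k(x)$. By subadditivity,
\[
\log\|D\Phi_k(x)\|\le\frac1s\sum_{0\le j<\tau_k}\log\|Df_k^s(f_k^jm)\|+Cs .
\]
These points $m$ form a set of measure between $1/(2q_k)$ and $1/q_k$, whose first $\tau_k$ images under $f_k$ are disjoint. Thus $\frac1s\int\log\|Df_k^s\|\ge\ell_k/2-Cs/q_k$. Let $k\to\infty$ and then $s\to\infty$.
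\end{proof}

\subsection*{Stage 2 --- The clock factor}

Let $\bar c_k$ be the map $\bar c$ of level $k$. Put
\[
\beta_k=\bar c_{k_0}\cdots\bar c_{k-1},\qquad g_k=\beta_kR\beta_k^{-1},\qquad S_y^k=B_k(\{\beta_k^{-1}y\}\times S^2).
\]
The spheres $S_y^k$ foliate $X$, and $f_kS^k_y=S^k_{g_ky}$.

\begin{prop}\label{factor}
There is a factor map $\pi\colon(X,f)\to(S^2,g)$ onto an ergodic area preserving automorphism of zero entropy. Its fibers are almost all smooth spheres $S_y$, and the conditional measures are their normalized symplectic areas. Moreover $S_y=S_y^k$ outside a set of $y$ of area $\OO(\delta_k)$.
\end{prop}

\begin{proof}
By \eqref{theta}, $S_y^{k+1}=S_y^k$ outside a set of area $\OO(\delta_k)$. So $S^k_y$ is eventually constant for almost every $y$. This defines $S_y$ and $\pi$, with the stated conditional measures. As in \eqref{first}, $g_{k+1}g_k^{-1}=cTc^{-1}T^{-1}$ is supported in $Z_k$, and the strips $Z_k$ decrease. Hence $g_k$ is eventually constant almost everywhere, and its limit $g$ equals $g_k$ outside $g_k^{-1}Z_k$. The sequence $f_k$ is also eventually constant almost everywhere, so $\pi f=g\pi$.

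The maps $\beta_{k+1}^{\pm1}$ have Lipschitz constant at most $q_k^C$. Therefore $g_{k+1}^{q_k}=\beta_{k+1}T\beta_{k+1}^{-1}$ tends uniformly to the identity. It agrees with $g^{q_k}$ outside a set of area at most $q_k/q_{k+1}$. So $g$ is rigid, and has zero entropy.

Let $\varphi$ be smooth and supported away from the poles. For $y\in\CC$, $0\le j<P$ and $0\le l<q$, we have $g^{jq+l}y=\beta_kR^lcT^jy$. For all but $\OO(\delta P)$ values of $j$, the point $cT^jy$ lies in $Z_k$ at height $\pm\xi(T^jy)$, with a fixed sign. These heights are evenly spaced in $(-1,1)$. Up to $\OO(\delta)$, the average of $\varphi$ over the first $q_{k+1}$ iterates of $y$ is thus a Riemann sum of mesh $\OO(1/q_k)$ for $\varphi\circ\beta_k$. It equals
\[
\int\varphi+\OO(\delta_k+q_{k-1}^C/q_k).
\]
The images of $\CC$ under these iterates are disjoint, with total area $1-\OO(\delta_k)$. It follows that $\int\psi\varphi=\int\psi\int\varphi$ for every bounded invariant $\psi$. Hence $g$ is ergodic.
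\end{proof}

\subsection*{Stage 3 --- Decay of twisted correlations}

For $\lambda\in\R$, consider the unitary operators $U_\lambda(u)\varphi=e^{\ii\lambda A_u}\varphi\circ u$. Up to constant phases, $U_\lambda(uu')=U_\lambda(u')U_\lambda(u)$.

\begin{lemma}\label{schur}
Let $\gamma=\rho w\rho'$, with $\rho,\rho'$ independent and Haar distributed. For $\varphi,\psi\in\mathrm L^2(S^2)$,
\[
\EE\langle U_0(\gamma)\varphi,\psi\rangle=\int\varphi\int\bar\psi,\qquad
\EE|\langle U_\lambda(\gamma)\varphi,\psi\rangle|^2\le o(1)\,\|\varphi\|^2\|\psi\|^2 .
\]
Here $o(1)\to0$ as $k\to\infty$, uniformly in $\varphi$, $\psi$ and $|\lambda|\ge\lambda_0>0$.
\end{lemma}

\begin{proof}
The first formula follows from transitivity of $\mathrm{SO}(3)$. Let $\Pi_l$ project onto the spherical harmonics of degree $l$. By Schur orthogonality, the second expectation is
\[
\sum_{l,l'}\|\Pi_l\varphi\|^2\,\|\Pi_{l'}\psi\|^2\,
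\frac{\|\Pi_{l'}U_\lambda(w)\Pi_l\|^2_{\rm HS}}{(2l+1)(2l'+1)} .
\]
The fraction is at most $1/(2\max(l,l')+1)$, so it suffices to treat fixed $l,l'$. Since $A_w=kz^2$, the matrix entries have the form $\int_{-1}^1e^{\ii k(\lambda z^2+\kappa z)}F(z)\,dz$, with $\kappa$ real and $F$ a fixed polynomial. They are $\OO(|k\lambda|^{-1/2})$ by van der Corput's lemma.
\end{proof}

Let $s_k=Lq$. For bounded functions $\varphi,\psi$ on $X$, put
\[
c_k^\lambda(\varphi,\psi)(y)=\int_{S_y}\big(U_\lambda(f)^{s_k}\varphi\big)\,\bar\psi .
\]

\begin{prop}\label{decay}
Almost surely, the following hold for all bounded $\varphi,\psi$. For every $\lambda\ne0$, we have $c_k^\lambda(\varphi,\psi)\to0$ in $\mathrm L^2$. If $\varphi$ has mean zero on almost every $S_y$, then $\int c_k^0(\varphi,\psi)\to0$.
\end{prop}

\begin{proof}
For the first claim, by density it suffices to treat one pair of continuous functions and one compact set of $\lambda\ne0$.

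Since $s_k/q_{k+1}\to0$, Propositions \ref{classical} and \ref{factor} allow us to replace $f$, $A_f$ and $S_y$ by $f_{k+1}$, $A_{f_{k+1}}$ and $S_y^{k+1}$. The error is $o(1)$, uniformly in $\lambda$. At the same cost, we keep only the spheres $B_{k+1}(\{y'\}\times S^2)$ with $y'\in R^s\CC^\flat$, where $s$ and $s+s_k$ are good floors of consecutive types on the same side of $\tau_{k+1}$. Let $\mathcal Z(\lambda)$ be the integral of $|c_k^\lambda|^2$ after these changes.

Condition on the levels below $k$, and conjugate by $B_k$. This replaces $\varphi,\psi$ by the fixed bounded functions $U_\lambda(B_k)\varphi$ and $U_\lambda(B_k)\psi$. By \eqref{theta}, the map $f_{k+1}^{s_k}$ becomes the product of a base map, which is non-random and independent of $E$, with the fiber map
\[
\Theta_{s+s_k}\Theta_s^{-1}=\Psi'\gamma_{i+1}^{\pm1}\Psi .
\]
Here $i,i+1$ are the two types, and $\Psi,\Psi'$ involve only $\Phi_k$ and kicks of those types. Averaging first over $\gamma_{i+1}$, Lemma \ref{schur} gives $\EE\,\mathcal Z(\lambda)=o(1)$.

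Group the random variables of level $k$ according to their index or type $i$. There are $q$ independent groups, and changing one group changes $\mathcal Z(\lambda)$ by $\OO(1/q)$. By the bounded differences inequality, $\mathcal Z(\lambda)$ is within $q^{-1/4}$ of its mean, except with probability $\OO(e^{-\sqrt q/C})$. The function $\mathcal Z$ has Lipschitz constant $\OO(s_k)$, so it suffices to control it at $q_{k+1}^2$ values of $\lambda$. By \eqref{arith}, $\sum_kq_{k+1}^2e^{-\sqrt{q_k}/C}<\infty$. The first claim follows from the Borel--Cantelli lemma.

For the second claim, apply the same argument to $\int c_k^0(\varphi-\varphi^\pi,\psi)$, where $\varphi^\pi$ is the fiberwise mean. After the same replacements, its expectation is zero by the first formula of Lemma \ref{schur}.
\end{proof}

Let $X\times_\pi X$ be the space of pairs of points in the same fiber, chosen independently in that fiber. From now on we fix an outcome for which Propositions \ref{exponent} and \ref{decay} hold.

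\begin{cor}\label{noeigen}
The map $f$ is ergodic. If $\lambda\neq0$ and $\KK\in\mathrm L^2(X\times_\pi X)$ satisfies
\begin{equation}\label{eig}
e^{\ii\lambda(A_f(m)-A_f(m'))}\,\KK(fm,fm')=\KK(m,m'),
\end{equation}
then $\KK=0$.
\end{cor}

\begin{proof}
If $\varphi$ is bounded and invariant, then so is $\varphi-\varphi^\pi$. This difference vanishes by Proposition \ref{decay}, and $\varphi^\pi$ is constant by Proposition \ref{factor}.

The left side of \eqref{eig} defines a unitary operator $\mathcal U$, and
\[
\langle\mathcal U^{s_k}(\varphi_1\otimes\bar\varphi_2),\psi_1\otimes\bar\psi_2\rangle
=\int c_k^\lambda(\varphi_1,\psi_1)\,\overline{c_k^\lambda(\varphi_2,\psi_2)}\longrightarrow0 .
\]
So $\mathcal U^{s_k}\to0$ weakly, and $\mathcal U$ has no non-zero fixed vector.
\end{proof}

\subsection*{Stage 4 --- The Hopf argument in the fibers}

\begin{lemma}\label{hopf}
Let $X_0\subset X$ have full measure. For a set of pairs $(m,m')$ of positive measure in $X\times_\pi X$, the unstable manifold of $m$ meets the stable manifold of $m'$ at a point of $X_0$.
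\end{lemma}

\begin{proof}
The map $f$ is ergodic and preserves volume, so it has a positive and a negative exponent almost everywhere. The factor $g$ has zero entropy. By (P1) and (P2), for almost every $m$, almost all points of $W^s_{\rm loc}(m)$ and $W^u_{\rm loc}(m)$ lie in $S_{\pi(m)}$. This sphere is closed, so it contains both manifolds. They are therefore transverse curves in it.

Choose $k$ and a compact subset $\mathcal P$ of a Pesin set, of positive measure, on which this holds and on which $S_{\pi(m)}=S^k_{\pi(m)}$. Using $B_k$, take smooth local coordinates $(y,x_1,x_2)$ in which these spheres are given by $y=\text{const}$. Shrink $\mathcal P$ around a density point and choose the axes along its unstable and stable directions. Then the unstable curves of points of $\mathcal P$ are graphs $x_2=\kappa(x_1)$ over a fixed interval, and the stable curves are graphs over the $x_2$-axis, all with small slopes.

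Let $\mathcal G$ consist of these functions $\kappa$ and the small constants. Let $\mathcal P_y$ be the slice of $\mathcal P$ at $y$. For a compact $K\subset\mathcal P_y$, let $\mu_\kappa(K)$ be the $dx_1$-measure of the set where the local stable curves through $K$ cross the graph of $\kappa$. We claim that, for almost every $y$,
\begin{equation}\label{hol}
\mu_\kappa(K)\ge C^{-1}\operatorname{area}(K)\qquad\text{for all }\kappa\in\mathcal G\text{ and all compact }K\subset\mathcal P_y .
\end{equation}
Indeed, apply (P2) to the hypersurfaces $x_2=\kappa(x_1)$ and $x_2=\text{const}$, and integrate over the constant. The holonomy preserves $y$. Fubini's theorem then gives \eqref{hol} for almost every $y$, for $\kappa$ in a countable dense subset of $\mathcal G$, and for $K$ the intersection of $\mathcal P_y$ with a finite union of closed dyadic squares. Decreasing intersections give all compact $K$. The union of the stable curves through $K$ is closed, so $\mu_\kappa(K)$ is upper semicontinuous in $\kappa$. This proves \eqref{hol}.

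For almost every $m\in\mathcal P$, almost every point of $W^u_{\rm loc}(m)$ lies in $X_0$. By \eqref{hol}, the points $m'\in\mathcal P_{\pi(m)}$ whose stable curve crosses it outside $X_0$ form a set of area zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kflow}]
Let $\phi^t$ be the special flow, with roof $\mathsf r=2\pi-A_f$. It is a smooth ergodic flow on a closed manifold containing $X$ as a section. Suppose that $\varphi$ is bounded, non-constant, and measurable for the Pinsker algebra of $\phi^1$. For $m\in X$, define the \emph{profile} $\varphi_m\in\mathrm L^\infty(\R)$ by $\varphi_m(t)=\varphi(\phi^tm)$. Then
\begin{equation}\label{profile}
\varphi_{fm}=\varphi_m(\,\cdot+\mathsf r(m)).
\end{equation}

Let $m,m'$ lie on one stable manifold of $f$. The series $s=\sum_{j\ge0}(\mathsf r(f^jm')-\mathsf r(f^jm))$ converges, and for every $t$ the points $\phi^tm$ and $\phi^{t+s}m'$ lie on one stable manifold of $\phi^1$. The same holds for unstable manifolds. By (P1), there is a set $X_0$ of full measure such that two points of $X_0$ on the same stable or unstable manifold have profiles that are translates of each other. By Lemma \ref{hopf}, $\varphi_{m'}$ is a translate of $\varphi_m$ on a subset of $X\times_\pi X$ of positive measure.

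The group of periods of $\varphi_m$ is a closed subgroup of $\R$. By \eqref{profile} and ergodicity it is almost everywhere the same group. It is not $\R$, since $\varphi$ is non-constant. Choose $\lambda\ne0$ such that $e^{\ii\lambda s}=1$ for all periods $s$. Put $\KK(m,m')=e^{-\ii\lambda s}$ if $\varphi_{m'}=\varphi_m(\cdot+s)$, and $\KK(m,m')=0$ if there is no such $s$. This function is well defined. It is measurable, because translation is continuous on weak-$*$ compact balls of $\mathrm L^\infty(\R)$. It is non-zero, and it satisfies \eqref{eig} by \eqref{profile}. This contradicts Corollary \ref{noeigen}.
\end{proof}

The almost sure events used above are convergence statements about $\ell_k$ and countably many correlations, and they are jointly measurable in $E$ and the random choices. By Fubini's theorem, \emph{we may fix one outcome for which the conclusion of Theorem \ref{Kflow} holds for almost every $E\in[E_1,E_2]$}. We do so for the rest of the paper.

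\section{Spectral theory for quantum driven spins}

This section is independent of Section 3. Its goal is to quantize $V_E(t)$ without changing the Floquet spectrum.

\subsection{Quantization with polynomial bounds}

Berezin--Toeplitz quantization on $S^2$ and on $X$ has the following properties \cite{BMS,Ch}. Here $\{\varphi,\psi\}$ is the derivative of $\psi$ along the flow of $\varphi$.
\begin{enumerate}
\item[(Q1)] $Q(1)=1$, $Q(\bar\varphi)=Q(\varphi)^*$ and $\|Q(\varphi)\|\le\sup|\varphi|$.
\item[(Q2)] There are bidifferential operators $\star_j$, with $\varphi\star_0\psi=\varphi\psi$ and $\ii(\varphi\star_1\psi-\psi\star_1\varphi)=\{\varphi,\psi\}$, such that for each $\nu$ and some $r=r(\nu)$
\[
\Big\|Q(\varphi)Q(\psi)-\sum_{j<\nu}\hbar^jQ(\varphi\star_j\psi)\Big\|\le C_\nu\hbar^\nu\|\varphi\|_{\mathrm C^r}\|\psi\|_{\mathrm C^r}.
\]
\item[(Q3)] $\hat I=(1+\hbar/2)Q(I)$, and the operators $\hat R_s=e^{-2\pi\ii s\hat I/\hbar}$ satisfy $\hat R_sQ(\varphi)\hat R_s^{-1}=Q(\varphi\circ R_s^{-1})$ exactly.
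\end{enumerate}
The uniformity in (Q2) follows from the expansion for fixed $\varphi,\psi$ by the Banach--Steinhaus theorem.

\begin{definition}
A family of operators $\Psi$ is \emph{$\Lambda$-tame} if there are $\Lambda$-tame functions $\psi_j$ such that, for all $\nu$ and $\hbar$,
\[
\Big\|\Psi-\sum_{j<\nu}\hbar^jQ(\psi_j)\Big\|\le\Lambda^{C_\nu}\hbar^\nu .
\]
It is \emph{supported} in a set if all the $\psi_j$ are. We write $\Psi\approx\Psi'$ if $\|\Psi-\Psi'\|\le\Lambda^{C_\nu}\hbar^\nu$ for all $\nu$ and $\hbar$.
\end{definition}

An error $\approx0$ remains so when multiplied by a fixed power of $\Lambda$ or of $1/\hbar$. Let $\Psi$ be tame and supported in $\Omega$, and let $\chi$ be tame and equal to a constant $\kappa$ on $\Omega$. Then (Q1) and (Q2) give
\begin{equation}\label{local}
Q(\chi)\Psi\approx\kappa\Psi\approx\Psi Q(\chi).
\end{equation}

\begin{lemma}\label{egorov}
Let $K$ be a real tame function whose flow is tame for $|s|\le1$. If $\Psi$ is tame, so is $e^{-\ii sQ(K)/\hbar}\Psi e^{\ii sQ(K)/\hbar}$. Its principal symbol and its support are those of $\Psi$ transported by $\phi^s_K$.
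\end{lemma}

\begin{proof}
Solve $\partial_s\Psi(s)=-\frac\ii\hbar[Q(K),\Psi(s)]$ order by order, using (Q2). Each coefficient is obtained from the initial data and the preceding coefficients by bidifferential operations and integration along the flow. So it is tame and has the stated support. Duhamel's formula and unitarity bound the remainder.
\end{proof}

We shall apply this lemma only to the letters $c$ and the letters of the $\tilde\gamma_i$, and only a bounded number of times in succession.

\subsection{Quantization of words}

We quantize a letter $e(\chi,G)$ by
\[
\hat e=\exp\big(-\tfrac\ii\hbar\,Q(\chi)\otimes\hat G\big),
\]
and a word by the product of its quantized letters. A fiber word is quantized by the product of the corresponding matrices $e^{-\ii\hat G/\hbar}$.

For the letters of $a$ we take $\hat G=Q(G)$. For the letter $e_p$ and its rotated copies we define, inductively on the level,
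\begin{equation}\label{Ghat}
\hat G=\hat F_p^{-1}Q(G_p)\hat F_p .
\end{equation}
This matrix need not be close to $Q(G_p\circ F_p)$. In the next lemma we use only that every $\hat G$ is self-adjoint, of norm $\OO(k)$.

\begin{lemma}\label{words}
Consider words with at most $\Lambda^C$ letters, with $\Lambda$-tame cut-offs and $\|\hat G\|\le\Lambda$.
\begin{enumerate}
\item[(i)] If the cut-offs of $B$ vanish on the supports of the cut-offs of $B'$, then $\hat B\hat B'\approx\hat B'\hat B$.
\item[(ii)] Let $B$ be flat over $\Omega$, with fiber word $F$ and with a base word $h$ of at most two letters, each with tame flow. If $\Psi$ is a tame operator on the base supported in $\Omega$, then
\[
\hat B(\Psi\otimes1)\approx(\hat h\otimes\hat F)(\Psi\otimes1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the commutator of two generators has norm at most $2\|Q(\chi)Q(\chi')\|\|\hat G\|\|\hat G'\|$, which is $\approx0$ by \eqref{local}. The letters are unitary, so the errors made in exchanging them simply add up.

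For (ii), suppose that $\chi=\kappa\in\{0,1\}$ on the support of $\Psi$. Operators on the fiber commute exactly with $\Psi\otimes1$. Duhamel's formula therefore gives
\[
\big\|(\hat e-1\otimes e^{-\ii\kappa\hat G/\hbar})(\Psi\otimes1)\big\|\le\hbar^{-1}\|\hat G\|\,\|(Q(\chi)-\kappa)\Psi\|\approx0 .
\]
Apply this to the letters from right to left. At each letter of $h$, replace $\Psi$ by its conjugate, using Lemma \ref{egorov}. Again the errors add up.
\end{proof}

\subsection{The Floquet spectrum}

\begin{theorem}\label{floquet}
There is a smooth family of self-adjoint operators $\hat V_E(t)\sim\sum_j\hbar^jQ(V_{E,j}(t))$ on $\mathcal H\otimes\mathcal H$, with $V_{E,0}=V_E$, which is $2\pi$-periodic in $t$ and zero for $E\notin\mathcal I$, and which has the following property. The time $2\pi$ propagator $\hat f$ of $\alpha\hat I+\hat V_E(t)$ is within $\OO(\hbar^\infty)$ of a unitary conjugate of $\hat R=\hat R_\alpha$, uniformly in $E$.

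The coefficients are smooth in $(E,t,m)$, and the expansion is uniform and may be differentiated in $t$.
\end{theorem}

\begin{proof}
\emph{Step 1: slow moves, with $\Lambda=q_k$.}
Let $\hat T^s=\hat R_{s\eta_k}$, so that $\hat R^q=\pm\hat T$. Put $\hat\Delta_k=\hat a_0\hat T\hat a_0^{-1}\hat T^{-1}$. The proof of \eqref{first} only exchanged letters with disjoint supports. By Lemma \ref{words}(i) and (Q3),
\begin{equation}\label{q1}
(\hat B_k\hat a)\hat R(\hat B_k\hat a)^{-1}\approx\hat\Delta_k\,\hat B_k\hat R\hat B_k^{-1}.
\end{equation}
The operator $\hat\Delta_k$ is exactly the time-one propagator of
\begin{equation}\label{qgen1}
2\pi\eta_k\,\hat T^{1-s}(\hat a_0\hat I\hat a_0^{-1}-\hat I)\hat T^{s-1}.
\end{equation}

Conjugating $\hat I$ by the quantization of $\tilde\gamma_i$ adds a term $\hat d_i$. By (Q3), $\frac\ii\hbar[\hat I,Q(\zeta_iG)]=Q(\{I,\zeta_i\}G)$. This operator is supported over $\operatorname{supp}d\zeta_i$, a set preserved by the flows of the three letters. By Lemma \ref{egorov}, $\hat d_i$ is tame, supported over this set, with principal symbol $d_i$. By \eqref{local}, it commutes up to $\approx$ with the letters of index $i'>i$. Hence
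\[
\hat a_0\hat I\hat a_0^{-1}\approx\hat c\,\Big(\hat I+\sum_i\hat d_i\Big)\hat c^{-1}.
\]
So \eqref{qgen1} is $\eta_k$ times a $q_k$-tame operator. By \eqref{sumrule}, its principal symbol is \eqref{gen1}.

\emph{Step 2: kicks and echoes, with $\Lambda=q_{k+1}$.}
By Lemma \ref{words}(i), the quantization of \eqref{telescope} holds up to $\approx$. Let $s$ be $p$ or $p^*$, and put
\[
\Psi_s=Q(\chi\circ R^{-s}),\qquad Y=\Psi_s\otimes\hat F_p^{-1}Q(G_p)\hat F_p,\qquad
U=\hat B_k\hat a,\qquad U'=\hat h_s\otimes\hat F_p .
\]
Lemma \ref{words}(ii) gives $UY\approx U'Y$. Taking adjoints gives $YU^{-1}\approx YU'^{-1}$. Thus
\[
UYU^{-1}\approx U'YU'^{-1}=(\hat h_s\Psi_s\hat h_s^{-1})\otimes Q(G_p).
\]
Here $\hat F_p$ has cancelled exactly, which is the purpose of \eqref{Ghat}. The right side is $1/q_{k+2}$ times a $q_{k+1}$-tame operator.

Define $\hat\Delta_k'$ as in \eqref{second}, using these operators as generators, with a minus sign for $s=p^*$. Their principal symbols are the classical Hamiltonians in \eqref{second}, and
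\begin{equation}\label{q2}
\hat B_{k+1}\hat R\hat B_{k+1}^{-1}\approx\hat\Delta_k'\,(\hat B_k\hat a)\hat R(\hat B_k\hat a)^{-1}.
\end{equation}

\emph{Step 3: summation.}
Concatenate the generators of $\hat\Delta_{k_0},\hat\Delta_{k_0}',\dots$ and conjugate by rotations, as in \eqref{V}. This defines $\hat V_E(t)$. Level $k$ contributes $\OO(q_k^{-\infty})$ to each coefficient, and $\OO(q_k^{-\infty})\hbar^\nu$ to the remainder of order $\nu$. The same holds for derivatives in $t$. Summing over $k$ gives the expansion, and
\[
\hat f=\lim_{k\to\infty}\hat f_k,\qquad\text{where}\quad\hat f_{k_0}=\hat R,\quad\hat f_{k+1}=\hat\Delta_k'\hat\Delta_k\hat f_k .
\]

\emph{Step 4: choice of the level.}
Add the errors in \eqref{q1} up to level $k$, and those in \eqref{q2} up to level $k-1$. For all $k$, $\nu$ and $\hbar$ we get
\[
\big\|\hat\Delta_k\hat f_k-(\hat B_k\hat a)\hat R(\hat B_k\hat a)^{-1}\big\|\le q_k^{C_\nu}\hbar^\nu .
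\]
Fix $\nu$. For small $\hbar$, let $k$ be the largest level with $q_k^{C_\nu}\le1/\hbar$. The error is then at most $\hbar^{\nu-1}$. The remaining factors $\hat\Delta_k',\hat\Delta_{k+1},\dots$ of $\hat f$ have generators of total size $\OO(q_{k+1}^{-\infty})$, and $q_{k+1}>\hbar^{-1/C_\nu}$. Their product is therefore $1+\OO(\hbar^\infty)$. Since $\nu$ is arbitrary, the theorem follows.
\end{proof}

\section{Inverse spectral theory for quantum spin--oscillators}

It remains to let the oscillator supply the time $t$, and to remove the dependence on the parameter $E$. On $M$ we use the usual symbolic and functional calculus for compactly supported symbols; see \cite{DS} and the appendix of \cite{LV}. No large parameter other than $1/\hbar$ remains. We take $k_0$ so large that $|V|<\epsilon/2$ and $|\partial_EV|<1/2$.

\subsection{The oscillator as a clock}

Write $u-\ii v=\sqrt{2N}e^{\ii t}$, so that $\dot t=1$ along the flow of $N$. Identify the $j$-th Hermite function with the normalized exponential $e^{\ii jt}$. Then $\mathrm L^2(\R)$ becomes a subspace of $\mathrm L^2(\R/2\pi\Z)$, and $\hat N=-\ii\hbar\partial_t+\hbar/2$.

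Choose $\psi\in\mathrm C_0^\infty((0,\infty);[0,1])$ equal to $1$ near $[E_1-\alpha-4\epsilon,E_2+\alpha+4\epsilon]$. Let $\hat V_E$ act by multiplication by $\hat V_E(t)$, and put $\mathcal V_E=\psi(\hat N)\hat V_E\psi(\hat N)$.

\begin{lemma}
The operator $\mathcal V_E$ has a semiclassical expansion on $M$, with coefficients smooth in $E$ and supported in a fixed compact set. Its principal symbol is $\psi(N)^2V_E(t,m)$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $\hat V_E(t)$ have expansions with rapidly decreasing constants. So it suffices to show that $\psi(\hat N)e^{\ii jt}\psi(\hat N)$ has an expansion with constants polynomial in $j\ge0$. This operator equals $\psi(\hat N)\Sigma^j\psi(\hat N)$, where
\[
\Sigma=2^{-1/2}(\hat u-\ii\hat v)(\hat N+\hbar/2)^{-1/2}\tilde\psi(\hat N)
\]
and $\tilde\psi\in\mathrm C_0^\infty((0,\infty);[0,1])$ is $1$ on the convex hull of $\operatorname{supp}\psi$. The operator $\Sigma$ is pseudodifferential, with principal symbol $\tilde\psi(N)e^{\ii t}$. This symbol has modulus at most $1$, so each coefficient of the formal $j$-th power grows polynomially in $j$. Since $\|\Sigma\|\le1$, the remainders of the successive products add up, and they also grow polynomially.
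\end{proof}

Put $\mathcal A(E)=\hat H_0+\mathcal V_E-E$.

\begin{lemma}\label{count}
Fix $\nu$. Suppose that $\hbar$ is small and that $E$ is at distance at least $\hbar^\nu$ from $\spec\hat H_0$. Then $\|\mathcal A(E)^{-1}\|=\OO(\hbar^{-\nu})$, and $\mathcal A(E)$ has as many negative eigenvalues as $\hat H_0-E$.
\end{lemma}

\begin{proof}
We may assume $E\in\mathcal I$. For $E'\in\R$ let $\mathcal A'=\hat H_0+\mathcal V_{E'}-E$. Consider also the Floquet operator
\[
\mathcal F=-\ii\hbar\partial_t+\hbar/2+\alpha\hat I+\hat V_{E'}(t)
\]
on all periodic functions. A number $\lambda$ is an eigenvalue of $\mathcal F$ exactly when $e^{-2\pi\ii(\lambda-\hbar/2)/\hbar}$ is an eigenvalue of $\hat f$. By Theorem \ref{floquet}, $\spec\mathcal F$ lies within $\OO(\hbar^\infty)$ of $\hbar(\Z+\frac12)+\alpha\spec\hat I$. Above $\alpha$, this set is $\spec\hat H_0$. Hence $\|(\mathcal F-E)\varphi\|\ge\frac12\hbar^\nu\|\varphi\|$.

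Let $\psi_1$ be a cut-off equal to $1$ for $|N-E|\le\alpha+2\epsilon$ and supported in $|N-E|\le\alpha+3\epsilon$. The operator $\mathcal A'$ is elliptic where $|N-E|\ge\alpha+\epsilon$. The usual elliptic estimate gives
\[
\|(1-\psi_1(\hat N))\varphi\|\le C\|\mathcal A'\varphi\|+\OO(\hbar^\infty)\|\varphi\|.
\]
Also $(\hat V_{E'}-\mathcal V_{E'})\psi_1(\hat N)=\OO(\hbar^\infty)$, because $\hat V_{E'}$ is smooth in $t$ and $\psi=1$ near $\operatorname{supp}\psi_1$. Thus
\[
\|(\mathcal F-E)\varphi\|\le C\|\mathcal A'\varphi\|+\OO(\hbar^\infty)\|\varphi\|.
\]
It follows that $\mathcal A'$ has an inverse of norm $\OO(\hbar^{-\nu})$, for every $E'$. Now move $E'$ from $E$ to a point outside $\mathcal I$. No eigenvalue crosses zero.
\end{proof}

\subsection{Removing the energy parameter}

The principal symbol of $\mathcal A(E)$ is $\mathsf a(E)=H_0+\psi(N)^2V_E-E$, and $\partial_E\mathsf a\le-1/2$. At each point of $M$ it has a unique zero $E=H$. This defines a smooth function $H$ on $M$, and
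\begin{equation}\label{divide}
\mathsf a(E)=Y_0(E)^2\,(H-E)
\end{equation}
with $Y_0$ smooth and positive. Outside a compact set, $H=H_0$ and $Y_0=1$. By Proposition \ref{classical}, $H\to H_0$ in $\mathrm C^\infty$ as $k_0\to\infty$.

\begin{lemma}\label{factorize}
There are a self-adjoint semiclassical perturbation $\hat P$ of $\hat H_0$, with principal symbol $H$, and self-adjoint operators $\hat Y(E)$, bounded together with their inverses for small $\hbar$, such that
\[
\mathcal A(E)=\hat Y(E)(\hat P-E)\hat Y(E)+\OO(\hbar^\infty),
\]
locally uniformly in $E$.
\end{lemma}

\begin{proof}
We look for real formal symbols $\sum_j\hbar^jY_j(E)$ and $H+\sum_{j\ge1}\hbar^jP_j$. At order zero the identity is \eqref{divide}. Suppose it holds below order $j$. The error $\hbar^j\mathsf e(E)$ at order $j$ is real, by self-adjointness. It is supported in the fixed compact set, by locality of the product. We must solve
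\[
\mathsf e(E)=Y_0^2P_j+2Y_0Y_j\,(H-E).
\]
Take $P_j=(\mathsf e/Y_0^2)|_{E=H}$. Then $\mathsf e-Y_0^2P_j$ is smoothly divisible by $H-E$, which determines $Y_j$. Borel summation gives the operators. The operator $\hat Y$ is invertible because $Y_0$ is bounded below. Since $\hat Y-1$ has a compactly supported symbol, $\hat Y^{\pm1}$ preserve the domain of $\hat N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the dynamics.}
For $E\in[E_1,E_2]$, the surface $H^{-1}(E)$ is the graph $N=E-\alpha I-V_E(t,m)$ over $\R/2\pi\Z\times X$, and $\psi(N)=1$ near it. By \eqref{divide}, on this surface the Hamiltonian vector field of $H$ is that of $N+\alpha I+V_E$ divided by $Y_0^2=1-\partial_EV_E$. So the return map to $\{t=0\}$ is $f$, and the return time is
\[
\int_0^{2\pi}(1-\partial_EV_E)\,dt=2\pi-A_f ,
\]
the integral being taken along the orbit. The flow of $H$, with its Liouville measure, is therefore the special flow of Theorem \ref{Kflow}. This proves (ii).

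\emph{Step 2: the spectrum modulo $\OO(\hbar^\infty)$.}
Let $\Pi$ be the spectral projector of $\hat N$ onto $[0,C]$, with $C$ beyond the support of $\psi$. After an $\OO(\hbar^\infty)$ change, we may assume that $\hat P-\hat H_0=\Pi(\hat P-\hat H_0)\Pi$. The two operators then differ only on the range of $\Pi$, which has dimension $\OO(\hbar^{-3})$. Let $\lambda_j$ and $\lambda_j^0$ be their eigenvalues on this space, in increasing order. They lie in a fixed bounded interval.

Let $E$ be in this interval, at distance at least $\hbar^\nu$ from $\spec\hat H_0$. By Lemmas \ref{count} and \ref{factorize} and Sylvester's law of inertia, $\hat P$ and $\hat H_0$ have the same number of eigenvalues below $E$. So their counting functions agree outside a set of measure $\OO(\hbar^{\nu-3})$. They disagree at every point strictly between $\lambda_j$ and $\lambda_j^0$. Since $\nu$ is arbitrary,
\[
\max_j|\lambda_j-\lambda_j^0|=\OO(\hbar^\infty).
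\]

\emph{Step 3: conclusion.}
Define $\hat H$ by keeping the eigenvectors of $\hat P$ and replacing each $\lambda_j$ by $\lambda_j^0$. Then $\hat H-\hat P$ has finite rank and norm $\OO(\hbar^\infty)$. So $\hat H$ is a semiclassical perturbation of $\hat H_0$ with the same full symbol as $\hat P$, and it satisfies (i). \qed

\begin{remark}
The same proof works on the compact phase space $S^2\times S^2\times S^2$, where the operators are finite Hermitian Toeplitz matrices. Let $N$ be one plus the height of the new sphere, so that $\hat N$ has eigenvalues $\hbar(j+\frac12)$, $0\le j\le n$. Take $[E_1,E_2]\subset(\alpha,2-\alpha)$, take $\epsilon$ small, and support $\psi$ and $\tilde\psi$ in $(0,2)$. The operator $\Sigma$ becomes the spin raising operator times a function of $\hat N$.
\end{remark}

\end{document}
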